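# Log-concave Descent Polynomials of Posets of Small Height

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Neggers–Stanley conjecture predicted that the descent polynomial of the linear extensions of a labeled poset is real-rooted. It is false, but Brenti's 1989 conjecture that this polynomial is log-concave is still open. We prove Brenti's conjecture for every labeled poset with $n$ elements and height at most $c\sqrt n/(\log n)^{10}$, where $c>0$ is an absolute constant. Consequently it holds for almost all posets, and in each fixed height it has at most finitely many exceptions. Real-rootedness still fails in this range. Along the way we show that the order polynomial of every labeled poset is log-concave with a polynomial gap. We also obtain log-concavity for the canon polynomials of Beck and Deligeorgaki over large posets of small height.

## 1. Introduction

Let $P$ be a poset with $n$ elements and let $\omega:P\to[n]$ be a bijection. Reading each linear extension $\pi$ of $P$ as a word in the labels, we obtain the *descent polynomial*
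$$h^*_{P,\omega}(x):=\sum_{\pi\in\mathcal L(P,\omega)}x^{\operatorname{des}(\pi)}=\sum_k h_kx^k .$$
For example, the poset with relations $1\prec3$, $2\prec3$, $2\prec4$ has the linear extensions $1234$, $1243$, $2134$, $2143$, $2413$, and descent polynomial $1+3x+x^2$. An antichain gives the Eulerian polynomial $A_n(x)$, and a natural labeling gives the Ehrhart $h^*$-polynomial of the order polytope. Beck and Deligeorgaki [2] showed that the descent polynomials of canon permutations also have this form, and used this to explain their palindromicity and $\gamma$-positivity.

The central question about these polynomials is which distributional properties they all share. Neggers [14] (for natural labelings) and Stanley (in general) conjectured that they are real-rooted. Brändén [3] and Stembridge [18] found counterexamples. The following weakening has survived.

**Conjecture 1.1** (Brenti [6]). *For every labeled poset, the sequence $(h_k)$ is log-concave and has no internal zeros.*

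The cases known to us require special structure. They include naturally labeled series-parallel posets [19] and generalized snake posets [5], where real-rootedness holds, and naturally labeled posets of width two [1]. For graded posets, Reiner and Welker [16] proved unimodality and Brändén [4] proved $\gamma$-positivity, but neither property implies log-concavity. The general theory of lattice polytopes does not help either: Ferroni [11] constructed Gorenstein polytopes with the integer decomposition property whose $h^*$-polynomials are not log-concave.

We prove Conjecture 1.1 under a single numerical hypothesis. The *height* of $P$ is the number of elements in a longest chain.

**Theorem 1.2.** *There is an absolute constant $C$ with the following property. If $(P,\omega)$ is a labeled poset with $n$ elements and height $H$, and*
$$n\ \ge\ C\,H^2(\log n)^{20},$$
*then $h_k^2>h_{k-1}h_{k+1}$ for every $k$ between the least and the greatest number of descents of a linear extension. In particular, Conjecture 1.1 holds for $(P,\omega)$.*

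Kleitman and Rothschild [13] proved that almost all posets have height three. This gives the second part of the next statement.

**Corollary 1.3.**
1. *For each $H$, all but finitely many labeled posets of height $H$ satisfy Conjecture 1.1.*
2. *The proportion of partial orders on $[n]$ that satisfy Conjecture 1.1 under every labeling tends to $1$ as $n\to\infty$.*

Theorem 1.2 does not settle the conjecture for taller posets, and we do not compute $C$.

The proof has two parts. The extreme coefficients $h_k$ are very close to the values $\Omega(k)$ of the order polynomial of $(P,\omega)$, whose log-concavity goes back to [6, 10]. To absorb the error we need a definite gap. Chan, Pak and Panova [8] proved strict log-concavity for natural labelings, but their gap is exponentially small in $n$. In Section 2 we prove a polynomial gap, with no hypothesis on the height.

**Theorem 1.4.** *For every labeled poset with $n\ge1$ elements and every $k\ge0$,*
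$$\Omega(k-1)\,\Omega(k+1)\ \le\ \Bigl(1-\frac{4}{n^2(k+2)^5}\Bigr)\,\Omega(k)^2 .$$

For the remaining coefficients we weight each linear extension by $e^{-\lambda\operatorname{des}}$. In Section 3 we show that, for small height, comparable elements rarely stand close together. In Section 4 we deduce that the weighted linear extension behaves locally like a weighted permutation of an antichain. Section 5 completes the proof by a local limit argument, in the spirit of Odlyzko and Richmond [15]. Section 6 contains examples, including canon permutations.

Throughout, logarithms are natural, $c$ denotes positive absolute constants, and all implied constants are absolute.

## 2. Order Polynomials and the Extreme Coefficients

For $p\prec p'$ let $\epsilon(p,p')=1$ if $\omega(p)>\omega(p')$, and $\epsilon(p,p')=0$ otherwise. A *$(P,\omega)$-partition* is a map $f:P\to\mathbb Z_{\ge0}$ with $f(p')-f(p)\ge\epsilon(p,p')$ for all $p\prec p'$. Let $\mathcal A_k$ be the set of those with values in $\{0,\dots,k\}$, and let $\Omega(k):=|\mathcal A_k|$. Thus $\Omega(k)=0$ for $k<0$.

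We recall Stanley's fundamental lemma [17, Section 3.15]. Sorting $P$ by the values of $f$, and breaking ties by label, gives a linear extension $\pi$. The partitions that give $\pi$ are exactly those of the form
$$f(\pi_1)=g_0,\qquad f(\pi_{i+1})-f(\pi_i)=g_i+\mathbf 1[i\text{ is a descent of }\pi],\tag{1}$$
with arbitrary $g_0,\dots,g_{n-1}\in\mathbb Z_{\ge0}$. Hence $\sum_k\Omega(k)x^k=h^*_{P,\omega}(x)/(1-x)^{n+1}$, that is,
$$h_k=\sum_{i\ge0}(-1)^i\binom{n+1}{i}\Omega(k-i).\tag{2}$$
The least number of descents, $k_0$, is therefore the least $k$ with $\Omega(k)>0$.

Let $\rho(p)\in\{0,\dots,H-1\}$ be the largest number of elements in a chain lying strictly below $p$. Then $\rho$ is strictly order-preserving. Note that every nonnegative, strictly order-preserving integer map is a $(P,\omega)$-partition.

The following lemma uses a monotone coupling of the kind introduced by Holley [12].

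**Lemma 2.1.** *Suppose $\mathcal A_k\neq\emptyset$. There are $p\in P$, an integer $j$, and a random pair $(f,g)$ such that $f$ is uniform in $\mathcal A_k$, $g$ is uniform in $\mathcal A_{k+1}$, $g-f\in\{0,1\}^P$, and the probabilities*
$$u:=\mathbb P\bigl(f(p)=j,\ g(p)=j+1\bigr),\qquad v:=\mathbb P\bigl(f(p)=g(p)=j\bigr)$$
*satisfy $uv\ge n^{-2}(k+2)^{-5}$.*

*Proof.* Call $(f,g)\in\mathcal A_k\times\mathcal A_{k+1}$ *close* if $g-f\in\{0,1\}^P$. Take a close pair and an element $p$. If all other values are fixed, the allowed values of $f(p)$ and of $g(p)$ form integer intervals $[a,b]$ and $[a',b']$, with $a'-a\in\{0,1\}$ and $b'-b\in\{0,1\}$. To *resample* $p$, choose $U$ uniformly in $[0,1)$ and set
$$f(p):=\lfloor a+U(b+1-a)\rfloor,\qquad g(p):=\lfloor a'+U(b'+1-a')\rfloor .$$
The two real numbers differ by $(1-U)(a'-a)+U(b'-b)\in[0,1]$, so the pair remains close.

Resampling a uniformly chosen element defines a Markov chain on the nonempty finite set of close pairs. Each of its two coordinates is itself a symmetric Markov chain. These chains are irreducible, because every partition can be lowered to the least one by resampling along a linear extension. So a stationary distribution on close pairs has uniform marginals.

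Start from such a distribution and resample every element once, in the reverse order of a fixed linear extension. The marginals remain uniform. Say that $p$ *opens* if, at its turn, $a'=a$ and $b'=b+1$.

Some element must open. Suppose not. If $g=f+1$ on all elements treated before $p$, then $b'=b+1$. Since $p$ does not open, $a'=a+1$, and so $g(p)=f(p)+1$ after resampling. By induction this applies at every turn. But the last element is minimal and has $a'=a=0$, a contradiction.

Hence there are $p$ and $j$ such that, with probability at least $1/(n(k+1))$, the element $p$ opens with $a=j$. On this event put $\ell:=b+1-a\le k+1$. We get $f(p)=g(p)=j$ if $U<\frac1{\ell+1}$, and $f(p)=j$, $g(p)=j+1$ if $\frac1{\ell+1}\le U<\frac1\ell$. Therefore
$$v\ge\frac1{n(k+1)(k+2)},\qquad u\ge\frac1{n(k+1)^2(k+2)} .\qquad\square$$

*Proof of Theorem 1.4.* We may assume $\Omega(k-1)>0$. Put $\theta:=\Omega(k-1)\Omega(k+1)/\Omega(k)^2$, and take $p,j,u,v$ from Lemma 2.1.

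Let $\alpha$ be the proportion of $e\in\mathcal A_{k-1}$ with $e(p)\le j-1$. Let $\beta$ be the proportion of $g\in\mathcal A_{k+1}$ with $g(p)\le j$. By the coupling, the proportions of $f\in\mathcal A_k$ with $f(p)\le j-1$ and with $f(p)\le j$ are $\beta-v$ and $\beta+u$, respectively. In particular, $0<\beta<1$.

Daykin's inequality [9] states that $|A||B|\le|A\vee B||A\wedge B|$ for finite sets $A,B\subseteq\mathbb Z^P$. Here $A\vee B$ and $A\wedge B$ are the sets of pointwise maxima and minima of a member of $A$ and a member of $B$. For $e\in\mathcal A_{k-1}$ and $g\in\mathcal A_{k+1}$, both $e\vee(g-1)$ and $(e\wedge(g-1))+1$ lie in $\mathcal A_k$. Apply the inequality to
$$A=\{e:e(p)\le j-1\},\qquad B=\{g-1:g(p)\le j\},$$
and then to the two sets defined by the opposite conditions. This gives
$$\theta\alpha\beta\le(\beta-v)(\beta+u),\qquad \theta(1-\alpha)(1-\beta)\le(1-\beta+v)(1-\beta-u).$$
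Divide by $\beta$ and $1-\beta$, respectively, and add:
$$\theta\le1-\frac{uv}{\beta}-\frac{uv}{1-\beta}\le1-4uv .\qquad\square$$

**Proposition 2.2.** *If $n$ exceeds an absolute constant, then $h_k^2>h_{k-1}h_{k+1}$ whenever*
$$k_0\le k\le\frac{n}{15\log n}-2H .$$

*Proof.* The map $(f,S)\mapsto 2f+2\rho+\mathbf 1_S$, defined for $f\in\mathcal A_k$ and $S\subseteq P$, is injective, since $S$ can be read off from the parities. Its images are strictly order-preserving and lie in $\mathcal A_{2k+2H}$. So $\Omega(2k+2H)\ge2^n\Omega(k)$.

By Theorem 1.4, the ratios $\Omega(j+1)/\Omega(j)$ decrease for $j\ge k_0$. Hence
$$\frac{\Omega(k+1)}{\Omega(k)}\ge2^{n/(k+2H)}\ge2^{15\log n}\ge n^{10},$$
and $\Omega(j-i)\le n^{-10i}\,\Omega(j)$ for all $j\le k+1$ and $i\ge0$. By (2),
$$|h_j-\Omega(j)|\le\bigl((1+n^{-10})^{n+1}-1\bigr)\Omega(j)=O(n^{-9})\,\Omega(j)\qquad(j\le k+1).$$
In particular $h_k>0$. Since $k+2\le n$, Theorem 1.4 gives
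$$h_{k-1}h_{k+1}\le(1-4n^{-7})\bigl(1+O(n^{-9})\bigr)h_k^2<h_k^2 .\qquad\square$$

## 3. Crowded Elements

From now on $n$ is large and
$$L:=\lceil(\log n)^4\rceil .$$
For $\lambda\in\mathbb R$ put $q:=e^{-\lambda}$. Let $\mathbb P_\lambda$ be the probability measure on linear extensions proportional to $q^{\operatorname{des}(\pi)}$, and let $\mathbb E_\lambda$ be its expectation.

The *complementary labeling* $n+1-\omega$ exchanges ascents and descents. It therefore reverses the sequence $h_0,\dots,h_{n-1}$ and exchanges $\mathbb P_\lambda$ with $\mathbb P_{-\lambda}$.

Call $p'$ *crowded* in $\pi$ if some $p\prec p'$ stands at most $4L$ positions before it. Let $D(\pi)$ be the number of crowded elements.

**Proposition 3.1.** *For every $\lambda\in\mathbb R$,*
$$\mathbb E_\lambda\,2^{D/4}\le\exp\bigl(11HL(1+|\lambda|)\bigr).$$
*Consequently $\mathbb E_\lambda D=O\bigl(HL(1+|\lambda|)\bigr)$.*

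*Proof.* By complementation and continuity we may assume $\lambda>0$. Choose a $(P,\omega)$-partition $f$ with probability proportional to $q^{\max f}$. By (1), its linear extension $\pi$ has law $\mathbb P_\lambda$. Given $\pi$, the $g_i$ are independent geometric variables with mean $q/(1-q)$.

Put $R:=\lceil8L/(1-q)\rceil$. Call $p'$ *tight* for $f$ if it has a *witness*, that is, an element $p\prec p'$ with $f(p')-f(p)\le R$. Let $D'(f)$ be the number of tight elements.

Given $\pi$, the expected increase of $f$ over $4L$ steps is at most $4L/(1-q)$. By Markov's inequality, each crowded element is tight with conditional probability at least $1/2$. Thus $\mathbb E[D'\mid\pi]\ge D/2$, and Jensen's inequality gives
$$\mathbb E_\lambda\,2^{D/4}\le\mathbb E\,2^{D'/2}.$$

For each $f$, fix one witness for every tight element. Proceeding along a linear extension, color $P$ with two colors so that every tight element differs in color from its witness. Let $T(f)$ be the larger color class of tight elements. Then $|T(f)|\ge D'(f)/2$, and no element of $T(f)$ has its chosen witness in $T(f)$. For $S\subseteq T(f)$ define
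$$f_S:=f-(R+1)\mathbf 1_S+(R+2)\rho .$$
This map is strictly order-preserving. It is nonnegative because $\rho\ge1$ on $S$. So it is a $(P,\omega)$-partition, and $\max f_S\le\max f+(R+2)H$.

We claim that $f_S$ determines $(f,S)$. Let $y:=f_S-(R+2)\rho=f-(R+1)\mathbf 1_S$.

- If $p'\in S$, its witness $p$ is not in $S$, so $y(p')<y(p)$.
- If $p'\notin S$, then $y(p')=f(p')\ge f(p)\ge y(p)$ for all $p\prec p'$.

Thus $y$ determines $S$, and then $f$. It follows that
$$\sum_fq^{\max f}\ \ge\ \sum_f\sum_{S\subseteq T(f)}q^{\max f_S}\ \ge\ q^{(R+2)H}\sum_fq^{\max f}\,2^{D'(f)/2}.$$
Hence $\mathbb E\,2^{D'/2}\le e^{\lambda(R+2)H}$. Finally, $\lambda/(1-q)\le1+\lambda$ gives $\lambda(R+2)\le11L(1+\lambda)$. The bound on $\mathbb E_\lambda D$ follows from Jensen's inequality. $\square$

## 4. Windows

Define
$$\kappa(\lambda):=\frac1\lambda-\frac1{e^\lambda-1},\quad\kappa(0):=\frac12,\qquad \sigma(\lambda)^2:=-n\kappa'(\lambda).$$
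The function $\kappa$ is analytic on $\mathbb R$, decreases from $1$ to $0$, and satisfies $\kappa(-\lambda)=1-\kappa(\lambda)$. Its derivative is given by $-\kappa'(\lambda)=\lambda^{-2}-(2\sinh(\lambda/2))^{-2}$. From this,
$$\sigma(\lambda)^2\asymp\frac n{1+\lambda^2},\qquad \kappa''(\lambda)=O(|\kappa'(\lambda)|).\tag{3}$$

We need the size of the Eulerian polynomials. For $j\ge1$ and $\lambda>0$, the classical identities
$$\frac{qA_j(q)}{(1-q)^{j+1}}=\sum_{m\ge1}m^jq^m=j!\sum_{r\in\mathbb Z}(\lambda+2\pi ir)^{-j-1}$$
give
$$u_j:=\frac{qA_j(q)}{j!}=\Bigl(\frac{1-q}\lambda\Bigr)^{j+1}(1+\delta_j),\qquad \delta_j:=\sum_{r\ne0}\Bigl(1+\frac{2\pi ir}\lambda\Bigr)^{-j-1}.\tag{4}$$
By analytic continuation, (4) holds for all real $\lambda$, with the limiting values at $0$. Moreover $|\delta_j|\le\lambda^2(1+4\pi^2/\lambda^2)^{-(j-1)/2}$. Therefore
$$|\delta_j|\le\lambda^2e^{-c(\log n)^2}\qquad\text{for } j\ge L,\ \ |\lambda|\le41\log n.\tag{5}$$

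A *window* is a set of $4L$ consecutive positions. It is *free* in $\pi$ if the elements occupying it form an antichain. A *slot* is the gap between two consecutive positions.

Suppose that a window is free and that $\pi$ is fixed outside it. Then every arrangement $w$ of the labels in the window gives a linear extension. The conditional probability of $w$ is proportional to $q^{\operatorname{des}(\alpha w\beta)}$, where $\alpha$ and $\beta$ are the labels next to the window. If a neighbor is missing, take $\alpha=0$ or $\beta=n+1$.

**Lemma 4.1.** *Let $|\lambda|\le40\log n$. Under this conditional law:*

1. *the middle slot of the window is a descent with probability $\kappa(\lambda)+O(1/n)$;*
2. *$\operatorname{des}(\alpha w\beta)$ is distributed as a constant plus a sum of independent Bernoulli variables, and its variance is at least $cL/(1+\lambda^2)$.*

*Proof.* (1) By complementation and continuity, assume $\lambda>0$. Number the internal slots of the window $1,\dots,4L-1$. Put a bar in every descent, and independently with probability $q$ in every ascent. Call a *barred word* a word with bars in which all unbarred slots are ascents. Its weight is
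$$q^{\#\text{bars}}(1-q)^{\#\text{unbarred slots}},$$
times a boundary factor that depends only on its first and last letters. Without the boundary factor, the barred words on $j$ given letters have total weight $A_j(q)$.

First we show that there are bars near both ends. Fix $L+1$ consecutive positions of the window, and condition on the letters elsewhere. At least $2^L$ arrangements of the remaining letters have at most one descent. Each of them has at least $q^3$ times the weight of the increasing arrangement. So these positions are increasing with probability at most $q^{-3}2^{-L}$. They contain no bar with probability at most
$$(1-q)^Lq^{-3}2^{-L}\le(1-q)/n .$$
Let $a$ and $b$ be the first and last barred slots. Outside an event of probability $2(1-q)/n$, they exist and satisfy $a\le L$ and $b\ge3L$.

Condition on such $a$ and $b$, and on the letters outside positions $a+1,\dots,b$. What remains is an unrestricted barred word on $b-a$ given letters. Its slot corresponding to the middle slot $2L$ is barred with probability
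$$\binom{b-a}{2L-a}\frac{A_{2L-a}(q)\,q\,A_{b-2L}(q)}{A_{b-a}(q)}=\frac{u_{2L-a}\,u_{b-2L}}{u_{b-a}}=\frac{1-q}\lambda+O\Bigl(\frac{1-q}n\Bigr).$$
Here we used (4), (5), and $\lambda^2\le(1-q)\lambda(1+\lambda)$. The same estimate therefore holds without conditioning on $a$ and $b$.

On the other hand, if the middle slot is a descent with probability $d$, then it is barred with probability $q+(1-q)d$. Solving for $d$ gives
$$d=\frac1\lambda-\frac q{1-q}+O(1/n)=\kappa(\lambda)+O(1/n).$$

(2) Put $j:=4L$ and $G(x):=\sum_wx^{\operatorname{des}(\alpha w\beta)}$. We first recall why $G$ is real-rooted; this is known, see [6].

By the sorting argument in (1) of Section 2, the coefficient of $x^m$ in $G(x)/(1-x)^{j+1}$ counts the maps from the $j$ labels to $\{0,\dots,m\}$ in which labels below $\alpha$ avoid $0$ and labels above $\beta$ avoid $m$. Either every label has $m$ or $m+1$ choices, or every label has $m$ or $\max(m-1,0)$ choices. So, up to a factor $x$, this series is $\sum_{m\ge0}m^s(m+1)^{j-s}x^m$ for some $s$.

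It is obtained from $1/(1-x)$ by repeatedly applying the operators $x\frac d{dx}$ and $\frac d{dx}x$. Differentiating $N(x)/(1-x)^r$, where $\deg N\le r$, produces the numerator $(1-x)N'+rN$. Suppose $N$ is real-rooted with nonnegative coefficients. Then the new numerator has nonnegative coefficients and degree at most $\deg N$. By Rolle's theorem it has at least $\deg N-1$ real zeros, so it is real-rooted. Hence $G$ is real-rooted, which gives the Bernoulli decomposition.

Let $\psi(y):=\log G(e^{-y})$. The variance in question is $\psi''(\lambda)$. The two boundary slots contribute at most two descents, so
$$|\psi(y)-\log A_j(e^{-y})|\le2|y| .$$
The derivative of $\log((1-e^{-y})/y)$ is $-\kappa(y)$. Thus (3), (4) and (5) give
$$\psi(\lambda+1)-2\psi(\lambda)+\psi(\lambda-1)\ \ge\ \frac{cL}{1+\lambda^2}-O(1+|\lambda|)\ \ge\ \frac{cL}{2(1+\lambda^2)} .$$
For a sum of independent Bernoulli variables, $|\psi'''|\le\psi''$. Hence $\psi''(y)\le e\,\psi''(\lambda)$ for $|y-\lambda|\le1$. The second difference above is therefore at most $e\,\psi''(\lambda)$, and the claim follows. $\square$

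Combining Lemma 4.1 with Proposition 3.1 gives the two estimates we need.

**Proposition 4.2.** *For $|\lambda|\le40\log n$,*
$$\mathbb E_\lambda\operatorname{des}=n\kappa(\lambda)+O\bigl(H(\log n)^9\bigr).$$

*Proof.* All but $O(L)$ slots are the middle slot of a window. Whether a window is free is determined by $\pi$ outside it. By Lemma 4.1(1), the middle slot is a descent with probability
$$\kappa(\lambda)+O(1/n)+O\bigl(\mathbb P_\lambda(\text{the window is not free})\bigr).$$
A window that is not free contains a crowded element, and each position lies in at most $4L$ windows. Summing over the slots, the total error is
$$O(L+L\,\mathbb E_\lambda D)=O\bigl(HL^2(1+|\lambda|)\bigr)=O\bigl(H(\log n)^9\bigr).\qquad\square$$

The next proof conditions on part of the permutation to create independence, as is done for uniform permutations in [7].

**Proposition 4.3.** *If $H\le\sqrt n$, $|\lambda|\le40\log n$ and $|\theta|\le\pi$, then*
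$$\bigl|\mathbb E_\lambda e^{i\theta\operatorname{des}}\bigr|\le e^{-c\,\sigma(\lambda)^2\theta^2}+e^{-\sqrt n}.$$

*Proof.* Choose $N:=\lfloor n/(4L+1)\rfloor$ disjoint windows, with at least one position between any two. Each of them that is not free contains a crowded element. By Proposition 3.1, the probability that fewer than $N/2$ of them are free is at most
$$\mathbb P_\lambda(D\ge N/2)\le2^{-N/8}\exp\bigl(11HL(1+|\lambda|)\bigr)\le e^{-\sqrt n}.$$

Now condition on everything except the order of the elements within each free one of these windows. No slot touches two of the windows, so these orders are independent. If at least $N/2$ windows are free, Lemma 4.1(2) expresses $\operatorname{des}$ as a constant plus independent Bernoulli variables. Their total variance is at least
$$\frac N2\cdot\frac{cL}{1+\lambda^2},$$
which by (3) is at least a constant multiple of $\sigma(\lambda)^2$. A Bernoulli variable $B$ satisfies $|\mathbb E\,e^{i\theta B}|\le\exp(-(1-\cos\theta)\operatorname{Var}B)$. Multiplying these bounds completes the proof. $\square$

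## 5. Log-concavity of Descent Polynomials

*Proof of Theorem 1.2.* The case $n=1$ is trivial. Suppose that no constant $C$ works. Then there is a sequence of labeled posets with
$$n\to\infty,\qquad H=o\bigl(\sqrt n/(\log n)^{10}\bigr),$$
each with an index $k$, between its least and greatest number of descents, such that $h_k^2\le h_{k-1}h_{k+1}$.

Apply Proposition 2.2 to $\omega$ and to the complementary labeling. For large $n$ we obtain
$$\frac n{30\log n}\le k\le n-\frac n{30\log n}.$$
Since $\kappa(\lambda)<1/\lambda$ for $\lambda>0$, and $\kappa(-\lambda)=1-\kappa(\lambda)$, we can write
$$k=n\kappa(\lambda)\qquad\text{with } |\lambda|\le30\log n .$$
Put $\sigma:=\sigma(\lambda)$. By (3), $c\sqrt n/\log n\le\sigma=O(\sqrt n)$. Hence $\sigma\to\infty$, and the error term in Proposition 4.2 is $o(\sigma)$.

Let $K(y):=\log h^*_{P,\omega}(e^{-y})$, so that $K'(y)=-\mathbb E_y\operatorname{des}$. For each fixed real $t$, Proposition 4.2 and (3) give
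$$\begin{aligned}
\log\mathbb E_\lambda e^{-t(\operatorname{des}-k)/\sigma}
&=K(\lambda+t/\sigma)-K(\lambda)+tk/\sigma\\
&=\int_0^{t/\sigma}\bigl(n\kappa(\lambda)-n\kappa(\lambda+y)+o(\sigma)\bigr)\,dy\ =\ \frac{t^2}2+o(1).
\end{aligned}$$
So under $\mathbb P_\lambda$ the variable $(\operatorname{des}-k)/\sigma$ converges in law to a standard normal variable. Writing $\varphi(\theta):=\mathbb E_\lambda e^{i\theta(\operatorname{des}-k)}$, we get $\varphi(t/\sigma)\to e^{-t^2/2}$, uniformly on bounded sets.

Let $p_j:=\mathbb P_\lambda(\operatorname{des}=j)$. By Fourier inversion,
$$\sigma^3(p_{k+1}-2p_k+p_{k-1})=-\frac1\pi\int_{-\pi\sigma}^{\pi\sigma}\sigma^2\Bigl(1-\cos\frac t\sigma\Bigr)\varphi\Bigl(\frac t\sigma\Bigr)\,dt .$$
By Proposition 4.3, the range $|t|>T$ contributes at most
$$\int_{|t|>T}t^2e^{-ct^2}\,dt+O\bigl(\sigma^3e^{-\sqrt n}\bigr).$$
Letting first $n\to\infty$ and then $T\to\infty$, we conclude that
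$$\sigma^3(p_{k+1}-2p_k+p_{k-1})\longrightarrow-\frac1{2\pi}\int_{\mathbb R}t^2e^{-t^2/2}\,dt=-\frac1{\sqrt{2\pi}} .$$
For large $n$, therefore,
$$p_k>\tfrac12(p_{k-1}+p_{k+1})\ge\sqrt{p_{k-1}p_{k+1}} .$$
Since $p_j$ is proportional to $h_je^{-\lambda j}$, this says that $h_k^2>h_{k-1}h_{k+1}$, a contradiction.

Finally, the strict inequality forces $h_k>0$ throughout the stated range, so there are no internal zeros. $\square$

**Remark 5.1.** Log-concavity cannot be replaced by real-rootedness in Theorem 1.2. Let $Q$ be one of Stembridge's naturally labeled counterexamples [18], and place an $m$-element antichain above it. The resulting naturally labeled poset has descent polynomial $h^*_Q(x)A_m(x)$, which is not real-rooted. Its height does not depend on $m$.

## 6. Canon Permutations and Other Examples

**Example 6.1.** The Boolean lattice of rank $d$ has $2^d$ elements and height $d+1$. The product of chains $[a]\times[a]\times[a]$ has $a^3$ elements and height $3a-2$. For all large $d$ and $a$, Theorem 1.2 shows that their descent polynomials are log-concave under every labeling. The second family gives the numerators of the generating functions that count solid partitions in an $a\times a\times a\times k$ box, as $k$ varies.

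Now let $(P,\omega)$ be a labeled poset with $m$ elements. Following Beck and Deligeorgaki [2], each $\tau\in S_r$ defines the labeling $(\omega\times\tau)(p,j):=\omega(p)+(\tau(j)-1)m$ of $P\times[r]$. The *canon polynomial* is
$$C_r^{P,\omega}(x):=\sum_{\tau\in S_r}h^*_{P\times[r],\,\omega\times\tau}(x).$$
The palindromicity results of [2] require $P$ to be graded. The following corollary needs no such assumption.

**Corollary 6.2.** *Let $P$ have height $H$, and put $n:=(m+1)r$. If $n\ge C(H+r)^2(\log n)^{20}$, then $C_r^{P,\omega}(x)$ is log-concave with no internal zeros. For fixed $H$ and $r$, this covers all but finitely many labeled posets.*

*Proof.* By [2, Proposition 3.6], $C_r^{P,\omega}(x)$ is the descent polynomial of a labeling of the ordinal sum of $P\times[r]$ and an $r$-element antichain. This poset has $n$ elements and height $H+r$. Apply Theorem 1.2. $\square$

The only step that restricts the height to about $\sqrt n$ is the requirement that the error in Proposition 4.2 be $o(\sigma)$. Propositions 2.2 and 4.3 can both accommodate heights up to $n$ divided by a power of $\log n$. In Section 5, moreover, it would be enough for that error to vary by $o(\sigma)$ as $\lambda$ varies by $O(1/\sigma)$. This suggests the following problem.

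**Question 6.3.** Suppose $H\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$. Does $\mathbb E_\lambda\operatorname{des}-n\kappa(\lambda)$ vary by only $o(\sigma(\lambda))$ over intervals of length $O(1/\sigma(\lambda))$, uniformly for $|\lambda|\le30\log n$?

## References

1. P. Alexandersson and A. Jal, *Rook matroids and log-concavity of $P$-Eulerian polynomials*, arXiv:2410.00127.
2. M. Beck and D. Deligeorgaki, *Canon permutation posets*, arXiv:2410.03245.
3. P. Brändén, *Counterexamples to the Neggers–Stanley conjecture*, Electron. Res. Announc. Amer. Math. Soc. **10** (2004), 155–158.
4. P. Brändén, *Sign-graded posets, unimodality of $W$-polynomials and the Charney–Davis conjecture*, Electron. J. Combin. **11** (2004), no. 2, R9.
5. B. Braun and A. Jal, *Order polytopes of generalized snake posets are $h^*$-real-rooted*, arXiv:2607.00922.
6. F. Brenti, *Unimodal, log-concave and Pólya frequency sequences in combinatorics*, Mem. Amer. Math. Soc. **81** (1989), no. 413.
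7. B. Cai, A. Chen, B. Heller, and E. Tsegaye, *Limit theorems for descents in permutations and arithmetic progressions in $\mathbb Z/p\mathbb Z$*, arXiv:1810.02425.
8. S. H. Chan, I. Pak, and G. Panova, *Effective poset inequalities*, arXiv:2205.02798.
9. D. E. Daykin, *A lattice is distributive iff $|A||B|\le|A\vee B||A\wedge B|$*, Nanta Math. **10** (1977), 58–60.
10. D. E. Daykin, J. W. Daykin, and M. S. Paterson, *On log concavity for order-preserving maps of partial orders*, Discrete Math. **50** (1984), 221–226.
11. L. Ferroni, *Unimodality shenanigans in Ehrhart theory*, arXiv:2609.10513.
12. R. Holley, *Remarks on the FKG inequalities*, Comm. Math. Phys. **36** (1974), 227–231.
13. D. J. Kleitman and B. L. Rothschild, *Asymptotic enumeration of partial orders on a finite set*, Trans. Amer. Math. Soc. **205** (1975), 205–220.
14. J. Neggers, *Representations of finite partially ordered sets*, J. Combin. Inform. System Sci. **3** (1978), 113–133.
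15. A. M. Odlyzko and L. B. Richmond, *On the unimodality of high convolutions of discrete distributions*, Ann. Probab. **13** (1985), 299–306.
16. V. Reiner and V. Welker, *On the Charney–Davis and Neggers–Stanley conjectures*, J. Combin. Theory Ser. A **109** (2005), 247–280.
17. R. P. Stanley, *Enumerative Combinatorics, Volume 1*, 2nd ed., Cambridge University Press, 2012.
18. J. R. Stembridge, *Counterexamples to the poset conjectures of Neggers, Stanley, and Stembridge*, Trans. Amer. Math. Soc. **359** (2007), 1115–1128.
19. D. G. Wagner, *Total positivity of Hadamard products*, J. Math. Anal. Appl. **163** (1992), 459–483.
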